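\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\let\eps=\varepsilon
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Lnorm}{\mathcal{L}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\blk}{blk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nll}{null}

\title{Rounding Lasserre SDPs with one column selection:\\
a short proof of the Guruswami--Sinop theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the approximation scheme of Guruswami and Sinop for
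Quadratic Integer Programs with a positive semidefinite objective and linear
constraints, such as Minimum Bisection. Their theorem obtains the ratio
$\frac{1+\eps}{\min\{1,\lambda_{r+1}\}}$ from $O(r/\eps^2)$ rounds of the
Lasserre hierarchy, where $\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues
of the normalized objective matrix. Its proof combines a theorem on column-based
matrix reconstruction, a generalized von Neumann trace inequality, and an
iterative choice of the variables to condition on.

We replace all three by one double counting argument, which needs only two
textbook facts about determinants. Since nothing is iterated, the number of
rounds drops to $O(r/\eps)$.
\end{abstract}

\section{Introduction}

Many graph partitioning problems ask to minimize a positive semidefinite (PSD)
quadratic form over $0/1$ vectors under linear constraints. Guruswami and
Sinop~\cite{gs11,gs13} showed that the Lasserre hierarchy approximates such a
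problem well whenever the normalized form has few small eigenvalues. Their
algorithm labels a small set of \emph{seed} variables according to the SDP
solution, and then labels the other variables independently from their
conditional marginals. The difficulty is to prove that a good seed set exists.

\subsection{Summary of Results}

We prove the main theorem of~\cite{gs13} in the three forms it takes there, each
with a better dependence on $\eps$.
\begin{itemize}
\item \textbf{Seed selection} (Theorem~\ref{thm:main}). This is their main
  technical theorem, for a general pair of PSD matrices and any width $w$. We
  need at most $2rw/\eps$ seeds in place of $8rw/\eps^2$.
\item \textbf{Quadratic Integer Programming} (Theorem~\ref{thm:qip}). The ratio
  $(1+\eps)/\min\{1,\lambda_{r+1}\}$ is reached after $O(r/\eps)$ rounds. For
  objectives that couple two labels of the same variable, the normalization
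  in~\cite{gs13} needs a correction, explained in Appendix~\ref{app:norm}.
\item \textbf{Minimum Bisection} (Theorem~\ref{thm:bisec}). The cut value and
  the balance are as in~\cite{gs13}, and the running time is $n^{O(r/\eps)}$.
\end{itemize}

\subsection{Techniques}

The original proof has three steps. The first is the column selection theorem
of~\cite{gs12}, proved by volume sampling and the Schur-concavity of ratios of
elementary symmetric polynomials. It bounds the total variance left after
conditioning in terms of the spectrum of the SDP solution. The second is a trace
inequality, proved by majorization, which passes to the spectrum of the
objective. Together these give only the ratio $1+(1+\eps)/\lambda_{r+1}$. The
third step removes the leading $1$ by repeating the selection $O(1/\eps)$ times
while tracking a potential.

We keep volume sampling, and use the fact that its average error depends on the
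matrix $Y$ only through $YY^T$. We may therefore \emph{select} columns indexed by
variables, but \emph{compute} as if the columns were indexed by eigenvectors of
the objective. In that basis the required inequality says only that a set of $m$
indices has at least $m-r$ elements outside $\{1,\dots,r\}$. The spectrum of the
SDP solution never enters. The whole argument is in Section~\ref{sec:seed}.

\subsection{Related Work}

The rounding algorithm, the expression of its cost through projections, and the
treatment of balance by Markov and Chernoff bounds are due to Guruswami and
Sinop; we prove what we need of them. Propagation rounding goes back
to~\cite{akkstv}, and Barak, Raghavendra and Steurer~\cite{brs} independently
used it to get additive guarantees for 2-CSPs. The later exposition~\cite{raj}
follows the original analysis, and $O(r/\eps^2)$ is still the number of rounds
quoted in recent work~\cite{dkm26}.

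Volume sampling, and its analysis through the two determinant facts below, come
from Deshpande, Rademacher, Vempala and Wang~\cite{drvw}. Reconstruction from
$O(r/\eps)$ columns was obtained in~\cite{bdm,gs12}. Exact spectral formulas for
the expected projection under volume sampling appear in~\cite{bbc,rk,dy}, and
in~\cite{dkm20} for samples of random size. The invariance we use is implicit in
these formulas. The results closest to our Lemma~\ref{lem:select} are those of
Belhadji, Bardenet and Chainais~\cite{bbc} and of Derezi\'nski and
Yang~\cite{dy}. They bound the expected error in each direction by means of the
symmetric polynomial inequality of~\cite{gs12}, and essentially the same lemma
can be deduced from their bounds. Our contribution is the direct counting proof,
and the observation that this form of the lemma makes the trace inequality and
the iteration unnecessary.

\section{Preliminaries}

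Throughout, $r$ is a positive integer and $\eps\in(0,1)$.

\paragraph{Matrices.}
For a matrix $M$, we write $M_j$ for its $j$th column and $M_T$ for the submatrix
with columns in $T$. Appending a column $z$ gives $[M,z]$. The projection onto
the orthogonal complement of the column span of $M$ is denoted by $M^\perp$.

\paragraph{Volumes.}
Let $\Delta(M)=\det(M^TM)\ge0$ be the squared volume spanned by the columns of
$M$, and let $\Delta_m(M)=\sum_{|T|=m}\Delta(M_T)$. The two facts we need are:
\begin{align}
  &\Delta([M,z])=\Delta(M)\,\|M^\perp z\|^2, \label{eq:height}\\
  &\Delta_m(M)\ \text{depends only on}\ MM^T. \label{eq:invariant}
\end{align}
The first says that volume is base times height. The second holds because
$\Delta_m(M)$ is the coefficient of $\theta^m$ in
$\det(I+\theta M^TM)=\det(I+\theta MM^T)$.

\paragraph{Generalized Eigenvalues.}
Let $A,B$ be PSD with $\nll(B)\subseteq\nll(A)$, and let $B^\dagger$ be the
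pseudoinverse of $B$. The generalized eigenvalues $\lambda_j=\lambda_j(A,B)$ are
the eigenvalues of $(B^\dagger)^{1/2}A(B^\dagger)^{1/2}$ on the range of $B$, in
increasing order. If $q_1,\dots,q_{\rank B}$ is a corresponding orthonormal
eigenbasis, then the matrix $W$ with columns $W_j=B^{1/2}q_j$ satisfies
\begin{equation}\label{eq:simdiag}
  B=\sum_j W_jW_j^T,\qquad A=\sum_j\lambda_jW_jW_j^T .
\end{equation}
When $r\ge\rank B$ we read $\lambda_{r+1}$ as $\infty$.

\paragraph{Labelings and Width.}
Let $V$ be a set of $n$ variables with labels in $[k]=\{0,\dots,k-1\}$. A
labeling is encoded by its vector of indicators
$\x=(\x_u(i))\in\{0,1\}^{V\times[k]}$. For a square matrix $A$ indexed by
$V\times[k]$, the block diagonal matrix $\blk(A)$ keeps the entries
$A_{(u,i),(v,j)}$ with $u=v$. A program is \emph{Boolean} if $k=2$ and it
involves only the indicators $\x_u=\x_u(1)$. We then pad its matrices with zeros,
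and $\blk(A)=\diag(A)$.

A matrix with columns indexed by $V\times[k]$ has \emph{width} $w$ if the
nonzero entries of each row involve at most $w$ variables. This holds in
particular if each row has at most $w$ nonzero entries, which is the definition
in~\cite{gs13}.

\subsection{The Lasserre Relaxation}

Consider minimizing $\x^TA\x$ over labelings subject to linear constraints
$\langle a,\x\rangle\ge b$, where an equation counts as two inequalities.

\begin{definition}\label{def:sdp}
A $t$-round solution has a vector $X_S(f)$ for each $S\subseteq V$ with
$|S|\le t+1$ and each $f\in[k]^S$, subject to the following.
\begin{enumerate}
\item[(a)] $\|X_\emptyset\|=1$.
\item[(b)] $\langle X_S(f),X_T(g)\rangle$ is zero if $f$ and $g$ conflict, and
  otherwise depends only on their union $f\circ g$.
\item[(c)] $\sum_{g\in[k]^{\{u\}}}X_{S\cup\{u\}}(f\circ g)=X_S(f)$ for
  $|S|\le t$ and $u\notin S$.
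\item[(d)] $\sum_{u,i}a_{u,i}\langle X_S(f),X_u(i)\rangle\ge b\,\|X_S(f)\|^2$
  for $|S|\le t$ and each constraint $\langle a,\x\rangle\ge b$.
\end{enumerate}
We write $X$ for the matrix whose columns are the singleton vectors $X_u(i)$.
The value of the solution is $\eta=\tr(X^TXA)$.
\end{definition}

Minimizing $\eta$ is an SDP relaxation of the integer program. As
in~\cite{gs13}, we ignore numerical precision and regard it as solvable in time
$(nk)^{O(t)}$.

Fix $S$ with $|S|\le t$. The vectors $X_S(f)$ are pairwise orthogonal and sum to
$X_\emptyset$, so their squared lengths sum to $1$. Let $\Pi_S$ be the
projection onto their span, and let $\Pi_S^\perp=I-\Pi_S$. For $u\in S$,
condition (c) gives $X_u(i)=\sum_{f:f(u)=i}X_S(f)$. Hence
\begin{equation}\label{eq:fix}
  \Pi_SX_u(i)=X_u(i)\qquad\text{for all }u\in S,\ i\in[k].
\end{equation}

\subsection{Overview of the Rounding}\label{sec:rounding}

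Given a seed set $S$, the algorithm of~\cite{gs13} has two steps.
\begin{enumerate}
\item Draw $f\in[k]^S$ with probability $\|X_S(f)\|^2$.
\item Independently for each $u\in V$, assign the label $i$ with probability
  \[ p_f(u,i)=\frac{\langle X_S(f),X_u(i)\rangle}{\|X_S(f)\|^2}. \]
\end{enumerate}
By (b), each numerator is zero or a squared length. By (c) and (b), the
numerators for a fixed $u$ sum to
$\langle X_S(f),X_\emptyset\rangle=\|X_S(f)\|^2$. So the second step is well
defined. By (d), the vector $p_f=\E[\x\mid f]$ satisfies all the linear
constraints, whichever $f$ is drawn.

\section{Case Study: Minimum Bisection}

Let $G$ be a graph with nonnegative edge weights and no isolated vertices. Let
$L$ be its Laplacian, $D=\diag(L)$ its degree matrix, and
$\Lnorm=D^{-1/2}LD^{-1/2}$. Given an integer $1\le\mu\le n$, we seek the cheapest
cut with $\mu$ vertices on one side. This is the Boolean program
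\[
  \min\ \x^TL\x\qquad\text{subject to}\quad\sum_u\x_u=\mu,\quad\x\in\{0,1\}^V .
\]

\begin{theorem}\label{thm:bisec}
Suppose $\lambda=\min\{1,\lambda_{r+1}(\Lnorm)\}>0$. From a
$\lceil9r/\eps\rceil$-round solution of value $\eta$, one can find in time
$n^{O(r/\eps)}$, with high probability, an $\x\in\{0,1\}^V$ with
\[
  \x^TL\x\le\frac{1+\eps}{\lambda}\,\eta
  \qquad\text{and}\qquad
  \Bigl|\sum_u\x_u-\mu\Bigr|\le\sqrt{3\mu\ln(12/\eps)} .
\]
\end{theorem}

The proof is in Section~\ref{sec:bisec}. Here we use the $d$-regular case only
to show what the seeds must achieve. Let $(q_j)$ be an orthonormal eigenbasis of
$\Lnorm$, and put $Z_j=\sqrt d\,\sum_uq_j(u)X_u(1)$. In this basis,
Lemma~\ref{lem:cost} below reads
\[
  \E[\x^TL\x]=\eta+\sum_j(1-\lambda_j)\|\Pi_S^\perp Z_j\|^2,
  \qquad\text{where}\quad\eta=\sum_j\lambda_j\|Z_j\|^2 .
\]
Let $\tau=\sum_{j>r}\|Z_j\|^2$, which is at most $\eta/\lambda$. For any seed
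set, the terms with $j>r$ add at most $(1-\lambda)\tau$, and
$\eta+(1-\lambda)\tau\le\eta/\lambda$. So the seeds only have to bring the first
$r$ terms down to $\eps\tau$.

Column selection in Frobenius norm gives
$\sum_j\|\Pi_S^\perp Z_j\|^2\le(1+\eps)\tau$. This allows the entire error to lie
in the first $r$ terms, which is why it has to be iterated in~\cite{gs13}. We
will bound those terms directly.

\section{Analysis of the Rounding}

\begin{lemma}\label{lem:cost}
For every symmetric $A$, the rounding with seed set $S$ satisfies
\[
  \E[\x^TA\x]=\tr(X^T\Pi_SXA)+\tr\bigl(X^T\Pi_S^\perp X\blk(A)\bigr).
\]
If $\blk(A)$ has no negative entry, replacing it by $\diag(A)$ does not decrease
the right side.
\end{lemma}

\begin{proof}
The nonzero vectors $X_S(f)$ are an orthogonal basis of the range of $\Pi_S$, so
\begin{equation}\label{eq:pair}
  \E_f\bigl[p_f(u,i)\,p_f(v,j)\bigr]
  =\sum_f\frac{\langle X_S(f),X_u(i)\rangle\langle X_S(f),X_v(j)\rangle}
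              {\|X_S(f)\|^2}
  =X_u(i)^T\Pi_SX_v(j).
\end{equation}
For $u\ne v$ this is $\E[\x_u(i)\x_v(j)]$. For $u=v$ we have instead
$\E[\x_u(i)\x_u(j)]=\langle X_u(i),X_u(j)\rangle$: both sides vanish if
$i\ne j$, and both equal $\langle X_\emptyset,X_u(i)\rangle$ if $i=j$. This
differs from \eqref{eq:pair} by $X_u(i)^T\Pi_S^\perp X_u(j)$, and summing against
the entries of $A$ gives the identity. For $i\ne j$ the difference is
$-\E_f[p_f(u,i)p_f(u,j)]\le0$, which gives the last claim.
\end{proof}

\section{Choosing the Seed Set in One Step}\label{sec:seed}

We first show that a few columns of a matrix $Y$ nearly span any $r$ columns of
a rotated copy of $Y$.

\begin{lemma}\label{lem:select}
Let $Y,Z$ be real matrices with $YY^T=ZZ^T$, and let $m>r$ be an integer. There
is a set $T$ of at most $m-1$ columns of $Y$ such that
\[
  \sum_{j\le r}\|Y_T^\perp Z_j\|^2\ \le\ \frac{r}{m-r}\sum_{j>r}\|Z_j\|^2 .
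\]
\end{lemma}

\begin{proof}
If $\rank Y<m$, let $T$ index a basis of the column span of $Y$, which is also
that of $Z$. Otherwise define, for any vector $z$,
\[
  Q(z)=\sum_{|T|=m-1}\Delta(Y_T)\,\|Y_T^\perp z\|^2
  \ \overset{\eqref{eq:height}}{=}\ \Delta_m([Y,z])-\Delta_m(Y).
\]
By \eqref{eq:invariant}, the right side is determined by $YY^T+zz^T$ and $YY^T$.
So we may compute $Q$ with $Z$ in place of $Y$, and \eqref{eq:height} gives
\[
  Q(Z_j)=\sum_{|T|=m-1}\Delta(Z_T)\,\|Z_T^\perp Z_j\|^2
        =\sum_{|U|=m,\ U\ni j}\Delta(Z_U).
\]
Each set $U$ contains at most $r$ indices $j\le r$ and at least $m-r$ indices
$j>r$. Hence
\[
  \sum_{j\le r}Q(Z_j)\ \le\ r\,\Delta_m(Z)\ \le\ \frac{r}{m-r}\sum_{j>r}Q(Z_j).
\]
Divide by $\Delta_{m-1}(Y)>0$. Each $Q(Z_j)$ becomes the expectation of
$\|Y_T^\perp Z_j\|^2$, for $T$ drawn with probability proportional to
$\Delta(Y_T)$. Since $\|Y_T^\perp Z_j\|\le\|Z_j\|$, the claimed inequality holds
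in expectation, and so for some $T$.
\end{proof}

\begin{theorem}[Main technical theorem]\label{thm:main}
Let $A,B$ be PSD matrices indexed by $V\times[k]$ with
$\nll(B)\subseteq\nll(A)$, and let $B=\Gamma^T\Gamma$ with $\Gamma$ of width $w$.
Suppose $\lambda=\min\{1,\lambda_{r+1}(A,B)\}>0$. For every solution with at
least $2rw/\eps$ rounds, there is a set $S$ of at most $2rw/\eps$ variables such
that
\begin{equation}\label{eq:main}
  \tr(X^T\Pi_S^\perp XB)+\tr(X^T\Pi_SXA)\ \le\ \frac{1+\eps}{\lambda}\,\tr(X^TXA).
\end{equation}
\end{theorem}

\begin{proof}
With $W$ as in \eqref{eq:simdiag}, put $Y=X\Gamma^T$ and $Z=XW$, so that
$YY^T=XBX^T=ZZ^T$. Let $\tau=\sum_{j>r}\|Z_j\|^2$ and $\eta=\tr(X^TXA)$. Then
$\eta=\sum_j\lambda_j\|Z_j\|^2\ge\lambda\tau$.

Take $T$ from Lemma~\ref{lem:select} with $m=r+\lceil r/\eps\rceil$, and let $S$
consist of the variables involved in the rows $T$ of $\Gamma$. Then
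$|S|\le w(m-1)\le2rw/\eps$. By \eqref{eq:fix}, the range of $\Pi_S$ contains the
columns of $Y_T$, so
\begin{equation}\label{eq:head}
  \sum_{j\le r}\|\Pi_S^\perp Z_j\|^2\le\sum_{j\le r}\|Y_T^\perp Z_j\|^2\le\eps\tau .
\end{equation}
We have $1-\lambda_j\le1$ for $j\le r$, and $1-\lambda_j\le1-\lambda$ for $j>r$,
where $1-\lambda\ge0$. By \eqref{eq:simdiag}, the left side of \eqref{eq:main} is
therefore
\[
  \eta+\sum_j(1-\lambda_j)\|\Pi_S^\perp Z_j\|^2
  \ \le\ \eta+\eps\tau+(1-\lambda)\tau
  \ \le\ \eta+(1+\eps-\lambda)\frac{\eta}{\lambda}
  \ =\ \frac{1+\eps}{\lambda}\,\eta . \qedhere
\]
\end{proof}

\begin{remark}[The form stated in~\cite{gs13}]
There the inequality is strict and $S$ has a prescribed size, at most
$8rw/\eps^2$. Using $\eps/2$ above makes \eqref{eq:main} strict with at most
$4rw/\eps$ seeds, unless $\eta=0$, when both sides vanish. Since \eqref{eq:head}
survives enlarging $S$, we may pad $S$ to the prescribed size.
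\end{remark}

\begin{remark}[The other selection bounds]
The algorithms of~\cite{gs13} for Sparsest Cut and Unique Games rest on two
further selection bounds, and both follow at once. First, \eqref{eq:head} gives
\[
  \tr(X^T\Pi_S^\perp XB)\le(1+\eps)\tau\le(1+\eps)\,\eta/\lambda_{r+1}(A,B).
\]
Second, for any matrix $Y$, let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues
of $YY^T$, and take for $Z_j$ orthogonal eigenvectors with $\|Z_j\|^2=\sigma_j$.
Lemma~\ref{lem:select} gives at most $m-1$ columns with
$\|Y_T^\perp Y\|_F^2=\|Y_T^\perp Z\|_F^2\le\frac{m}{m-r}\sum_{j>r}\sigma_j$. This
is the bound of~\cite{gs12}, with the same constant.
\end{remark}

\section{Algorithms}

\subsection{Quadratic Integer Programming}

\begin{theorem}\label{thm:qip}
Consider minimizing $\x^TA\x$ over labelings subject to linear constraints, where
$A$ is PSD. Let $B=\blk(A)$; if $\blk(A)$ has no negative entry, one may also
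take $B=\diag(A)$. Suppose $\lambda=\min\{1,\lambda_{r+1}(A,B)\}>0$. From a
$\lceil6r/\eps\rceil$-round solution of value $\eta$, one can find in time
$(nk)^{O(r/\eps)}$ a seed set $S$ and an $f\in[k]^S$ such that independent
rounding with marginals $p_f$ has the following properties.
\begin{itemize}
\item $\x^TA\x\le\frac{1+\eps}{\lambda}\,\eta$, both in expectation and with
  probability at least $\eps/3$.
\item Every linear constraint holds in expectation. Its left side is a sum of
  independent terms, one per variable, so concentration bounds apply to it.
\end{itemize}
\end{theorem}

\begin{remark}[Faster Rounding]
We find the seeds by exhaustive search, which costs no more than solving the SDP.
One can also sample them: the proof of Lemma~\ref{lem:select} gives its bound in
expectation under volume sampling, which runs in polynomial time~\cite{dr,gs12}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:qip}]
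In both cases $B=\sum_cP_cAP_c$, where the $P_c$ are coordinate projections
summing to $I$. If $Bz=0$, then each term $(P_cz)^TA(P_cz)\ge0$ vanishes, so each
$AP_cz=0$, and so $Az=0$. The matrix $\Gamma=B^{1/2}$ is block diagonal, hence of
width $1$. Theorem~\ref{thm:main} with $\eps/3$ and Lemma~\ref{lem:cost} now give
a set of at most $6r/\eps$ seeds with
\[
  \E[\x^TA\x]\le(1+\eps/3)\,\eta/\lambda .
\]
The same bound holds conditioned on some $f$. The conditional expectation is an
explicit quadratic function of $p_f$, so we find such a pair $(S,f)$ by trying
all of them. By Markov's inequality, the cost exceeds $(1+\eps)\eta/\lambda$ with
probability at most $\frac{1+\eps/3}{1+\eps}\le1-\eps/3$. The second property was
checked for every $f$ in Section~\ref{sec:rounding}.
\end{proof}

\subsection{Minimum Bisection}\label{sec:bisec}

\begin{proof}[Proof of Theorem~\ref{thm:bisec}]
Let $\ell=3\ln(12/\eps)\le9/\eps$, and suppose first that $\mu\ge\ell$. Apply
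Theorem~\ref{thm:qip} with $A=L$ and $B=D$, noting that
$\lambda_j(L,D)=\lambda_j(\Lnorm)$. The size $\sum_u\x_u$ is a sum of independent
bits and has mean $\mu$. By the Chernoff bound, it deviates from $\mu$ by more
than $\sqrt{\ell\mu}$ with probability at most $2e^{-\ell/3}=\eps/6$. One sample
thus meets both requirements with probability at least $\eps/6$, and
$O(\eps^{-1}\log n)$ samples suffice.

If $\mu<\ell$, we try all sets of size $\mu$. To see that one of them costs at
most $\eta$, put $y_S=\|X_S(1,\dots,1)\|^2$. Condition (d) gives
$\sum_{u\notin S}y_{S\cup\{u\}}=(\mu-|S|)\,y_S$ for $|S|\le\mu$. Hence $y_S=0$
when $|S|=\mu+1$, and downward induction gives
$y_S=\sum_{U\supseteq S,\,|U|=\mu}y_U$ whenever $|S|\le\mu+1$. So $(y_U)$ is a
distribution on sets of size $\mu$ with
$\Pr[u,v\in U]=\langle X_u(1),X_v(1)\rangle$, and its average cut value is $\eta$.
\end{proof}

\appendix
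\section{The Normalization in Quadratic Integer Programming}\label{app:norm}

This appendix compares Theorem~\ref{thm:qip} with its counterpart
in~\cite{gs13}. None of the proofs above depends on it.

The statement printed there omits the minimum with $1$, which does appear in the
abstract and the main technical theorem of that paper. It also takes
$B=\diag(A)$ for every PSD matrix $A$. Its proof uses \eqref{eq:pair} as the
value of $\E[\x_u(i)\x_v(j)]$ for all off-diagonal entries, including those with
$u=v$.

That step is valid if all $nk$ indicators are rounded independently, with the
equations $\sum_i\x_u(i)=1$ counted among the linear constraints. Under this
reading the program is Boolean in $nk$ variables, and Theorem~\ref{thm:qip}
gives the bound with $\diag(A)$ for every PSD matrix $A$.

If each variable must receive exactly one label, Theorem~\ref{thm:qip} gives the
bound with $\diag(A)$ whenever $\blk(A)$ has no negative entry. This includes the
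objectives of all the graph problems in~\cite{gs13}. Without some such hypothesis
the guarantee for this rounding is false, as the following example shows.

Let $k=2$ and $4\mid n$, and write $s_u=\x_u(1)-\x_u(0)$ and
$z_u=\x_u(1)+\x_u(0)$. Let $K=I-\frac1n\mathbf 1\mathbf 1^T$, and let $M$ be the
Laplacian of a perfect matching on $V$. Consider minimizing
\[
  \x^TA\x=s^T(K+M)s+z^TKz\qquad\text{subject to}\quad\sum_us_u=0 .
\]
Every diagonal entry of $A$ is $3-2/n$. On the subspace
$\sum_us_u=\sum_uz_u=0$, which has codimension two, the form is at least
$\|s\|^2+\|z\|^2=2\|\x\|^2$. So $\lambda_3(A,\diag(A))\ge2/3$, and the ratio
promised by $\diag(A)$ is at most $\frac32(1+\eps)$.

A feasible labeling costs $n+s^TMs$. The optimal labelings are therefore the
bisections that split no matching edge, and the uniform distribution on them
gives a Lasserre solution of value $n$. After conditioning on $O(1)$ seeds, all
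but $O(1)$ marginals are $\frac12\pm O(1/n)$. With probability $1-o(1)$,
independent rounding then has $\sum_us_u=o(n)$ and splits $(\frac14\pm o(1))n$
matching edges, each contributing $4$. Its cost is $(2\pm o(1))n$, which exceeds
the promised bound for every fixed $\eps<1/3$.

\end{document}
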